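\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\define#1{\textbf{#1}}
\def\dN{{\uparrow}}
\def\dS{{\downarrow}}
\def\dE{{\rightarrow}}
\def\dW{{\leftarrow}}

\title{Computing Geometric Intersection Numbers\\ with Low Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geometric intersection number of one or two closed curves on a surface is the least number of intersections that can be reached by deforming them. Despr\'e and Lazarus showed that it can be computed in $O(n+\ell^2)$ time for closed walks of length at most $\ell$ on a combinatorial surface of complexity $n$. We give a short, self-contained proof of this theorem for all compact surfaces and all curves. In a cover of degree at most eight, the edges of a suitable quadrangulation point north, east, south or west. The southernmost shortest path between two vertices of the universal cover is then unique, and it is the same in both directions of travel. Intersections can thus be counted by comparing subwords, as in a free group.
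\end{abstract}

\tableofcontents

\section{Introduction}
Let $S$ be a compact connected surface and let $\alpha,\beta:\R/\Z\to S$ be closed curves. An \define{intersection} of $\alpha$ and $\beta$ is a pair $(s,t)$ with $\alpha(s)=\beta(t)$. A \define{self-intersection} of $\alpha$ is an unordered pair of distinct parameters with the same image. The \define{geometric intersection numbers} $i(\alpha,\beta)$ and $i(\alpha)$ are the least numbers of intersections and of self-intersections among curves freely homotopic to the given ones. Our purpose is to give a simple proof of the main result of~\cite{DL}.

\begin{thm}[Despr\'e and Lazarus]\label{th:main}
Let $c,d$ be closed walks of length at most $\ell$ on a combinatorial surface of complexity $n$. The numbers $i(c)$, $i(d)$ and $i(c,d)$ can be computed in $O(n+\ell^2)$ time.
\end{thm}

The surface may be non-orientable and may have boundary. The curves may be proper powers or homotopic to each other. The implied constant does not depend on the genus.

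The problem is easy when any two lifts of the curves to the universal cover meet in a connected set, for one can then list the maximal common subpaths and see which of them are crossings. To reach this situation we need a preferred path between any two vertices, and the choice must be stable under taking subpaths \emph{and under reversal}. The rightmost shortest paths used in~\cite{DL} lack the second property. Two lifts can therefore separate and meet again, and most of the work there goes into controlling this.

We replace ``rightmost'' by ``southernmost''. This makes sense in a cover of bounded degree, and the numbers that we have to count are easily recovered from such a cover. Once a curve has been shortened, we put it in normal form essentially by applying the rules
\begin{equation}\label{eq:rules}
\dN\dE\ \mapsto\ \dE\dN,\qquad \dN\dW\ \mapsto\ \dW\dN,\qquad \dE\dS\ \mapsto\ \dS\dE,\qquad \dW\dS\ \mapsto\ \dS\dW
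\end{equation}
wherever it follows two consecutive sides of a quadrilateral. This set of rules is invariant under reversal.

The proof uses no van Kampen diagrams and no analysis of the regions between homotopic shortest paths. The algorithm needs no subroutine for primitive roots or for testing whether two curves are homotopic. We assume only textbook facts on surfaces, coverings and hyperbolic geometry. The two other theorems of~\cite{DL}, on drawing a curve and on recognizing simple curves, are not considered here.

Section~\ref{sec:history} discusses earlier work. Section~\ref{sec:strategy} reduces the theorem to the computation of two numbers attached to a pair of geodesics. The normal form is built in Section~\ref{sec:framework} and is used to compute these numbers on oriented surfaces in Section~\ref{sec:oriented}. The proof is completed in Section~\ref{sec:general}.

\section{Historical notes}\label{sec:history}
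Poincar\'e~\cite{P} and Reinhart~\cite{R} detected intersections by looking for lifts with crossing axes in the hyperbolic plane. On a surface with boundary the lifts are paths in a tree, and Birman and Series~\cite{BS} and Cohen and Lustig~\cite{CL} read the crossings from common subwords. Our count in Section~\ref{sec:oriented} is theirs, phrased with the double paths of~\cite{DL}. Closed orientable surfaces were treated by Lustig~\cite{L} and, with Gr\"obner--Shirshov bases, by Gu and Zhao~\cite{GZ}. The corrections needed for powers of a curve are found in de Graaf and Schrijver~\cite{GS} and in Gon\c{c}alves et al.~\cite{GKZ}. Proposition~\ref{prop:formulas} is a version of their formulas, for which we include a direct proof.

Despr\'e and Lazarus work in the system of quads of Lazarus and Rivaud~\cite{LR}, and shorten curves by removing the spurs and brackets of Erickson and Whittlesey~\cite{EW}. We borrow both tools and reprove the little that we need about them.

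The closest work is that of Colin de Verdi\`ere, Despr\'e and Dubois~\cite{CDD} and of Dubois~\cite{D}. The former identified the value of walks that are both unique and stable under reversal. They remarked that systems of quads presumably do not support such walks, and introduced reducing triangulations to obtain them. Dubois deduced a simpler and, for fixed genus, faster way to compute intersection numbers. His proof relies on the conversion, reduction and uniqueness results of~\cite{CDD}, on an algorithm of Fulek and T\'oth~\cite{FT}, and on the formulas of~\cite{GS}. It is restricted to orientable surfaces and gives $O(n+g^2+g\ell\log(g\ell))$ time on a closed surface of genus $g$, so it does not contain Theorem~\ref{th:main}. We follow the same principle, but obtain the required walks on a cover of the system of quads, at the cost of a constant factor in length.

This cover is the usual unfolding of a flat surface into a translation surface~\cite{ZK}. Arguing with walls is standard for right-angled tilings and cube complexes~\cite{Sc,Sa}, and so is defining a normal form by the order in which walls, or commuting generators, are taken~\cite{NR,HM}. What we add is a reversal-invariant order on the unfolding, and the use of covers to dispose of non-orientability and of roots.

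\section{A strategy for counting intersections}\label{sec:strategy}
In this section $S$ has no boundary and carries a hyperbolic or flat metric. It is thus the quotient of the hyperbolic or Euclidean plane $\tilde S$ by a group $\Gamma$ of isometries. A \define{lift} of a closed curve $\alpha$ is a map $\R\to\tilde S$ that projects to $t\mapsto\alpha(t\bmod 1)$, taken up to integer shifts of the parameter. A curve is \define{1-sided} if it reverses the orientation, and \define{2-sided} otherwise.

The lifts of a (non-constant) closed geodesic are lines, whose stabilizers in $\Gamma$ are infinite cyclic. A closed geodesic thus wraps a number of times around its \define{root}, an unoriented closed geodesic that is not a proper power. A homotopy from a curve to a closed geodesic matches their lifts equivariantly. Each lift of the curve stays at bounded distance from the matching line, called its \define{axis}. In the hyperbolic case we shall use two standard facts~\cite[Ch.~1]{FM}:
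\begin{itemize}
\item[(H1)] every non-contractible closed curve is homotopic to a unique closed geodesic;
\item[(H2)] two lines that project to closed geodesics and share a point at infinity are equal.
\end{itemize}

For closed geodesics $\alpha,\beta$ we set
\begin{align*}
X(\alpha,\beta)&=\#\{(s,t)\in(\R/\Z)^2\mid \alpha(s)=\beta(t)\text{ with distinct tangent lines}\},\\
P(\alpha,\beta)&=\#\{t\in\R/\Z\mid \alpha(0)=\beta(t)\text{ with the same tangent line}\}.
\end{align*}
Thus $P(\alpha,\beta)$ is the number of times $\beta$ wraps around the root of $\alpha$, and is zero if their roots differ. Fix a lift $A$ of $\alpha$ and let $\tau\in\Gamma$ satisfy $\tau A(s)=A(s+1)$. An intersection $(s,t)$ determines the lift $B$ of $\beta$ with $B(t)=A(s)$, up to powers of $\tau$. Since distinct lines meet at most once, \emph{$X$ counts the $\tau$-orbits of lifts of $\beta$ that cross $A$, and $P$ counts the lifts of $\beta$ that run along $A$.}

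\begin{lem}\label{lem:cover}
Consider a $k$-sheeted cover of $S$, possibly disconnected, in which $\alpha^k$ and $\beta^k$ lift to closed curves $\alpha_1,\dots,\alpha_k$ and $\beta_1,\dots,\beta_k$, one for each starting point. Then
\[
X(\alpha,\beta)=\frac1{k^2}\sum_{j=1}^k X(\alpha_1,\beta_j)\qquad\text{and}\qquad P(\alpha,\beta)=\frac1k\sum_{j=1}^k P(\alpha_1,\beta_j).
\]
\end{lem}
\begin{proof}
Taking $k$th powers multiplies $X$ by $k^2$ and $P$ by $k$. If $\alpha^k(s)=\beta^k(t)$, then $\alpha_1(s)=\beta_j(t)$ for exactly one $j$, and tangency is preserved.
\end{proof}

\begin{prop}\label{prop:formulas}
Let $\alpha,\beta$ be closed geodesics and let $p=P(\alpha,\alpha)$. Then
\begin{align*}
i(\alpha,\beta)&=X(\alpha,\beta)+
\begin{cases}\min\{p,P(\alpha,\beta)\}&\text{if $\alpha$ and $\beta$ are 1-sided,}\\ 0&\text{otherwise,}\end{cases}\\
i(\alpha)&=\tfrac12X(\alpha,\alpha)+
\begin{cases}\lfloor (p-1)/2\rfloor&\text{if the root of $\alpha$ is 1-sided,}\\ p-1&\text{otherwise.}\end{cases}
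\end{align*}
\end{prop}
\begin{proof}
Let $\alpha',\beta'$ be homotopic to $\alpha,\beta$, and let $A'$ be the lift of $\alpha'$ matching $A$. For the second formula take $\beta=\alpha$ and $\beta'=\alpha'$, discard the pairs $(s,s)$, and halve all counts. As above, an intersection of $\alpha'$ and $\beta'$ determines a $\tau$-orbit of lifts of $\beta'$ that meet $A'$. Call the intersection \emph{parallel} if the axis of these lifts is the line $A$. Lifts with crossing axes must meet, so at least $X(\alpha,\beta)$ intersections are not parallel. Equality holds if $\alpha',\beta'$ are $C^1$-close to $\alpha,\beta$. Indeed, each transverse intersection of the geodesics then persists as a single intersection, and by compactness any other one is close to a tangential intersection, hence parallel.

Parallel intersections occur only when $\alpha$ and $\beta$ have the same root. They are then the intersections of two closed curves, lifted from $\alpha'$ and $\beta'$, in the quotient $M$ of $\tilde S$ by the stabilizer of $A$. Taking $A$ as the $x$-axis, we have
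\[
M=\R^2/\big((x,y)\sim(x+1,\varepsilon y)\big),
\]
where $\varepsilon=1$ if the root is 2-sided and $\varepsilon=-1$ otherwise. The two curves wind $p$ and $q=P(\alpha,\beta)$ times around this annulus or M\"obius band. Smooth graphs over the $x$-axis can be made $C^1$-close to it by scaling $y$. It thus suffices to show that the second terms in the formulas are attained by such graphs and are lower bounds in $M$.

\emph{Upper bounds.} Represent the curve that winds $p$ times by the graph of
\[
f(x)=2+\cos(2\pi x/p)\ \text{ if }\varepsilon^p=1,\qquad f(x)=\cos(\pi x/p)\ \text{ if }\varepsilon^p=-1.
\]
Its ordered self-intersections are the solutions of $f(x+k)=\varepsilon^kf(x)$ with $x\in\R/p\Z$ and $k\in\{1,\dots,p-1\}$. In the first case there are two for each $k$ with $\varepsilon^k=1$ and none for the other $k$. In the second case there is one for each $k$. This gives the stated numbers. For two curves, use such a graph for one and the core $y=0$ for the other. A 2-sided graph misses the core. A 1-sided graph meets it once, which gives $p$ or $q$ intersections as we please.

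\emph{Lower bound for one curve.} Splitting a curve at a self-intersection yields two closed curves with fewer self-intersections in total. A curve with $k$ self-intersections thus splits into at most $k+1$ simple closed curves. A simple closed curve winds at most once around an annulus, hence (by the double cover) at most twice around a M\"obius band. We get $p\le k+1$ and $p\le 2(k+1)$ respectively.

\emph{Lower bound for two curves.} Suppose that $\varepsilon=-1$, that $p,q$ are odd, and that there are finitely many intersections. In $\R^2$, choose a vertical line on which the preimages of the two curves have no common point, and take the highest point of their union on this line. By symmetry, assume that this point is $B(0)$ for a lift $B$ of the curve that winds $q$ times. As $q$ is odd, $B(1)$ is the lowest point of the union on its own vertical line. Extend $B|_{[0,1]}$ by the vertical rays above $B(0)$ and below $B(1)$. Each of the $p$ lifts of the other curve meets this path, necessarily at some $B(t)$ with $0<t<1$. This gives $p$ distinct intersections.
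\end{proof}

On a hyperbolic surface, (H1) shows that $P$ is determined by the homotopy classes of the curves, whatever the metric. The Proposition shows the same for $X$. We may therefore write $X(c,d)$ and $P(c,d)$ for any non-contractible curves $c,d$ on such a surface.

\section{Combinatorial framework}\label{sec:framework}
\subsection{Surfaces and curves}
We use the input model of~\cite{DL}. A \define{combinatorial surface} is a cellularly embedded graph, given by the cyclic order of the edges at each vertex and by a twist bit on each edge~\cite{MT}. Some faces may be marked as \define{perforated}, each by one boundary component. The \define{complexity} is the number of vertices, edges and faces. Operations on $O(\log(n+\ell))$-bit integers take constant time.

An \define{arc} is a directed edge. We number the arcs leaving each vertex in cyclic order, so that they can be compared in constant time. Curves are now closed walks. For a curve $c$ of length $|c|$ and an integer $i$, we denote by $c(i)$ its vertex of index $i\bmod|c|$, and by $c[i,i+1]$ and $c[i,i-1]$ the arcs that leave $c(i)$ forward and backward along $c$.

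\subsection{Unfolded systems of quads}
\paragraph{Reduction to quads.}
The first step is due to Lazarus and Rivaud~\cite{LR}.

\begin{lem}\label{lem:quads}
A combinatorial surface without boundary and with Euler characteristic $\chi\le0$ can be transformed in $O(n)$ time into a \define{system of quads}, that is, a quadrangulation with two vertices, each of degree $4-2\chi$. A curve of length $\ell$ is transformed in $O(\ell)$ time into a homotopic curve of length at most $2\ell$.
\end{lem}
\begin{proof}
Contract a spanning tree, and then choose a spanning tree of the dual graph. The $2-\chi$ loops that it does not cross cut the surface into a polygon with $4-2\chi$ corners. Every edge is a side or a chord of this polygon, and one turn around the vertex finds the corners at the ends of all edges. Join a new central vertex to every corner. Each old edge is homotopic to a path of two new edges. Deleting the old edges leaves one quadrilateral for each of the $2-\chi$ loops.
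\end{proof}

\paragraph{Unfolding.}
Until the end of Section~\ref{sec:oriented} \textbf{the surface is oriented, without boundary, and of genus $g\ge2$}. The vertices of its system of quads have degree $4g$.

Take four copies of each quad, one for each way of labelling its counterclockwise boundary arcs with the \define{directions} east, north, west, south in this cyclic order. Glue each side of a copy to the unique copy of the adjacent quad for which opposite arcs receive opposite directions. As we turn around a vertex, the direction of the outgoing arc advances by a quarter turn at each corner. After $4g$ corners we are therefore back in the copy where we started. We have thus built, in $O(n)$ time, an unbranched 4-sheeted cover, possibly disconnected, which we call the \define{unfolding}. Rotating all labels is a deck transformation that permutes the four sheets cyclically. Hence the fourth power of any curve lifts to four closed curves, as required in Lemma~\ref{lem:cover}.

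\paragraph{Walls.}
Make each quad a regular hyperbolic quadrilateral with angles $2\pi/4g$. The universal cover of a component of the unfolding becomes the hyperbolic plane, tiled by quads whose arcs have directions. In each quad draw the two segments that join the midpoints of opposite sides. They are perpendicular to these sides and to each other, so they fit together into lines, called \define{walls}. Walls project to closed geodesics. Every edge crosses exactly one wall, which we call its wall.

A wall is \define{horizontal} if its edges point north or south, and \define{vertical} otherwise. Two walls can only meet at the center of a quad, and one of them is then horizontal and the other vertical. The quads traversed by a wall form a strip, bounded by two paths called its \define{banks}. The labelling of the quads shows that a bank has constant direction, and that all arcs crossing a wall from a given side have the same direction.

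\begin{lem}\label{lem:walls}
In the universal cover,
\begin{enumerate}
\item any two distinct vertices are separated by a wall;
\item two distinct edges at a vertex have distinct walls, which meet only if the edges are consecutive sides of a quad;
\item two horizontal walls cannot both meet the same two vertical walls.
\end{enumerate}
\end{lem}
\begin{proof}
The walls cut the plane into convex right-angled polygons, one around each vertex. This gives (1). The edges at a vertex cross distinct sides of its polygon, and adjacent sides meet at the center of a quad. Suppose that the walls spanned by two non-adjacent sides meet at a point $z$, necessarily outside the polygon. Let $x,y$ be the endpoints of these sides closest to $z$. The segment $xy$ lies in the polygon, so the triangle $xyz$ has angles at least $\pi/2$ at both $x$ and $y$. This is absurd, and (2) follows. Finally, (3) holds because no hyperbolic quadrilateral has four right angles.
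\end{proof}

\subsection{Low curves}
The \define{slope} of an arc is $1$ if it points north, $-1$ if it points south, and $0$ otherwise. A finite or infinite path in the universal cover is \define{taut} if it crosses no wall twice. In particular, a taut path is simple. An \define{inversion} of a taut path is a pair $(a,b)$ of its arcs such that $a$ comes before $b$, their walls meet, and $a$ has larger slope than $b$. A taut path without inversions is \define{low}.

Subpaths of a low path are low. Reversing a path reverses the order of the arcs and negates the slopes, so \emph{the reverse of a low path is low}. A bank is low, since the walls that it crosses are pairwise disjoint.

A curve of positive length on the unfolding is taut or low if its lifts are. It is \define{normal} if it is low and its lifts are not the north bank of a horizontal wall or the east bank of a vertical wall. The next two lemmas compute a normal curve.

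\begin{lem}\label{lem:taut}
Given a curve $c$ of length $m$ on the unfolding, in $O(m^2)$ time we can either find that $c$ is contractible or compute a homotopic taut curve of length at most $m$. In the second case $c$ is not contractible.
\end{lem}
\begin{proof}
Following~\cite{EW}, call \emph{spur} an arc followed by its opposite, and \emph{bracket} a path that crosses a wall, follows its bank for $k\ge1$ arcs, and crosses back. A bracket is recognized by the numbers $1,2,\dots,2,1$ of corners that it leaves on one side, so one scan finds a spur or bracket in $O(m)$ time if there is any. The direction of its first arc does not occur again in it. It is thus no longer than $c$, and we can shorten $c$ by two arcs by deleting the spur, or by replacing the bracket with $k$ arcs of the other bank. Repeat as long as possible. If no arc remains, $c$ is contractible.

Otherwise we claim that the result is taut. If not, choose in a lift two arcs $a,b$ with the same wall $W$, as close together as possible among all such pairs. The arcs between them have distinct walls. Each of these walls separates the midpoints of $a$ and $b$, and so meets $W$. Apply Lemma~\ref{lem:walls}(2) at the successive vertices after $a$, each time to the next arc and to the edge that crosses $W$. It shows that the path follows a bank of $W$ until it crosses back along $b$. This is a spur or a bracket, a contradiction. Finally, a taut curve has simple lifts and is thus not contractible.
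\end{proof}

\begin{lem}\label{lem:low}
A taut curve of length $m$ can be transformed in $O(m^2)$ time into a homotopic normal curve of the same length.
\end{lem}
\begin{proof}
We first show that a taut path with an inversion has an inversion of consecutive arcs. Let $(a,b)$ be an inversion whose arcs are as close as possible, with walls $U,V$. Suppose that some arc $e$, with wall $W$, lies between them. As $W$ separates the midpoints of $a$ and $b$, it meets the connected set $U\cup V$. Reversing the path if necessary, we may assume that $W$ meets $U$. Then $W$ is disjoint from $V$ and separates it from the midpoint of $a$. Walking along $U$ from this midpoint towards $V$, we cross $W$ and $V$ from the same sides as $e$ and $b$ do. Since the banks of $U$ have constant direction, $e$ and $b$ have the same direction. So $(a,e)$ is a closer inversion, a contradiction.

By Lemma~\ref{lem:walls}(2), an inversion of consecutive arcs consists of two sides of a quad. We \emph{flip} it by replacing them with the two other sides. These are the rules~\eqref{eq:rules}. In a lift, the flip exchanges two consecutive walls in each period, so the curve remains taut. The middle vertex moves across these two walls, one step south and one step east or west. We flip until the curve is low, spending $O(m)$ time per flip.

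We claim that each index $i$ is flipped at most once. Let $x$ and $y$ be the initial and the current position of the vertex of index $i$ in the lift. After $k\ge1$ flips at $i$, at least $k$ horizontal walls separate $x$ from $y$. The walls separating $x$ from $y$ form two sets of equal size: those that have passed from before $i$ to after $i$ along the lift, and those that have done the opposite. Each wall of the first set has been exchanged with each wall of the second, and so meets it. One set is thus horizontal and the other vertical, and Lemma~\ref{lem:walls}(3) shows that each has a single element. Hence $k=1$.

Finally, the lifts of the low curve are banks exactly when it leaves two corners on the same side at every vertex. If they are north or east banks, we push the curve across the strip to the other bank.
\end{proof}

\begin{lem}\label{lem:unique}
Let $C,D$ be lifts of normal curves.
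\begin{enumerate}
\item The set $C\cap D$ is empty or connected.
\item If $C$ and $D$ have the same axis, they coincide as unoriented paths.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that two low paths cross the same walls, from the same sides, and lie on the same side of every other wall. Then they cross their walls in the same order. Indeed, the order of two walls that meet is given by the slopes, and of two disjoint walls $U,V$ the wall $U$ comes first exactly when $V$ lies beyond it. No wall separates corresponding vertices, so the two paths are equal by Lemma~\ref{lem:walls}(1,2).

This observation applies to two low paths with the same endpoints, since a taut path crosses exactly the walls that separate its endpoints. As subpaths and reverses of low paths are low, $C$ and $D$ agree between any two common vertices. This proves (1).

For (2), orient $C$ and $D$ the same way along their axis $A$. By (H2), a wall $W\neq A$ shares no point at infinity with $A$. Hence each end of $C$ eventually lies on the same side of $W$ as the corresponding end of $A$. Being taut, $C$ crosses $W$ exactly when $A$ does, and otherwise stays on the side of $A$. If $A$ is itself a wall, $C$ does not cross it, as it would do so once in every period. The same holds for $D$. The observation thus gives $C=D$, unless $A$ is a wall that separates them. In that case the same argument, applied to $C$ and to the bank of $A$ on its side, shows that $C$ is this bank. Likewise $D$ is the other bank. One of the two is a north or east bank, contrary to normality.
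\end{proof}

\section{Counting intersections on oriented surfaces}\label{sec:oriented}
Let $c,d$ be normal curves on the unfolding, possibly equal. A \define{double point} is a pair $(i,j)\in\Z/|c|\Z\times\Z/|d|\Z$ with $c(i)=d(j)$. For each sign, draw an arrow
\[
(i,j)\longrightarrow(i\pm1,j+1)\qquad\text{whenever}\qquad d[j,j+1]=c[i,i\pm1].
\]
Since $c[i,i+1]\ne c[i,i-1]$, every double point has at most one outgoing and one incoming arrow. The components of this graph are thus cycles and paths. We call the latter \define{double paths}; they may consist of a single double point.

At the first double point $(i,j)$ of a double path, the arc $d[j,j-1]$ differs from both arcs $c[i,i\pm1]$. The cyclic order at $c(i)$ tells whether it lies to the left or to the right of $c$. The same is true of the arc $d[j',j'+1]$ at the last double point $(i',j')$. The double path is \define{crossing} if these two arcs lie on opposite sides of $c$.

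\begin{prop}\label{prop:count}
The number of crossing double paths is $X(c,d)$. The number of double points $(0,j)$ that lie on a cycle is $P(c,d)$.
\end{prop}
\begin{proof}
If $c$ and $d$ lie in different components of the unfolding, all these numbers are zero. Otherwise fix a lift $C$ of $c$, and let $\tau$ be the deck transformation that shifts it by one period. A double point $(i,j)$ determines the lift $D$ of $d$ with $D(j)=C(i)$, up to powers of $\tau$, and the arrows follow the edges of $C\cap D$. By Lemma~\ref{lem:unique}(1), the components of the graph correspond bijectively to the $\tau$-orbits of lifts of $d$ that meet $C$.

If $D$ has the same axis as $C$, it coincides with $C$ by Lemma~\ref{lem:unique}(2), and its component is a cycle. If $D$ meets $C$ and has another axis, then $C\cap D$ is bounded by (H2), and the component is a double path. The simple path $C$ cuts the plane in two, and each of the two rays of $D\setminus C$ stays on one side. The double path is therefore crossing exactly when the points at infinity of $C$ and $D$ alternate, that is, when their axes cross. Since every lift whose axis crosses that of $C$ must meet $C$, the first claim follows.

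For the second claim, $P(c,d)$ counts the lifts of $d$ that coincide with $C$. Each of them passes through $C(0)$ at a single index $j$, and is determined by $j\bmod|d|$.
\end{proof}

\begin{cor}\label{cor:oriented}
Let $c,d$ be curves of length at most $\ell$ on an oriented combinatorial surface of complexity $n$, without boundary and of genus at least two. In $O(n+\ell^2)$ time we can decide whether each is contractible and, if neither is, compute $X(c,d)$ and $P(c,d)$.
\end{cor}
\begin{proof}
Build the system of quads and its unfolding, and lift $c^4$ and $d^4$ to four curves each, of length at most $8\ell$. Make these curves normal by Lemmas~\ref{lem:taut} and~\ref{lem:low}. This also decides contractibility, as the fundamental group has no torsion. For each pair of curves the graph of double points has size $O(\ell^2)$, and one traversal gives the numbers in Proposition~\ref{prop:count}. We conclude with Lemma~\ref{lem:cover}.
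\end{proof}

\section{Counting intersections: the general case}\label{sec:general}
\begin{proof}[Proof of Theorem~\ref{th:main}]
A contractible curve can be drawn as a small circle away from the other curve, so all the numbers involving it are zero. Such curves are detected in each case below, and we ignore them.

\emph{Removing the boundary.} Glue a one-holed torus to each boundary component of $S$. This amounts to inserting two interlaced loops at a corner of each perforated face and unmarking the face, and takes $O(n)$ time. The intersection numbers cannot increase, and we check that they do not decrease. This is clear if $S$ is a disk. Otherwise $\pi_1(S)$ injects into the fundamental group of the new surface by van Kampen's theorem, and the corresponding cover is $S$ with a half-open collar attached to each boundary component. Curves homotopic to $c,d$ in the new surface lift to closed curves homotopic to $c,d$ in this cover, with no more intersections. Shrinking the collars embeds the cover in $S$, which proves the claim. We now assume that $S$ has no boundary, and distinguish cases according to its Euler characteristic $\chi$.

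\emph{The case $\chi<0$.} By Proposition~\ref{prop:formulas} we need $X$ and $P$ for the pairs $(c,c)$, $(c,d)$ and $(d,d)$, and we need to know which of the curves and of their roots are 1-sided. If $S$ is orientable, Corollary~\ref{cor:oriented} suffices. Otherwise build the orientation cover in $O(n)$ time: take two copies of each vertex, with opposite cyclic orders, and let the twisted edges switch copies. The curves $c^2,d^2$ lift to closed curves $c_1,c_2,d_1,d_2$, and we obtain $X$ and $P$ from Corollary~\ref{cor:oriented} and Lemma~\ref{lem:cover}.

A curve is 1-sided when it uses an odd number of twisted edges. The preimage of the root of $c$ is a single closed geodesic if this root is 1-sided. Otherwise it consists of two distinct closed geodesics, the roots of $c_1$ and $c_2$. So the root of $c$ is 1-sided exactly when $P(c_1,c_2)>0$, and similarly for $d$.

\emph{The case $\chi=0$.} There are finitely many possible systems of quads. Fix for each of them, once and for all, an identification with one of the two flat surfaces below. The deck transformations representing $c$ and $d$ are then computed in $O(n+\ell)$ time, and we apply Proposition~\ref{prop:formulas} to straight representatives, with displacement vectors $u$ and $v$.
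\begin{itemize}
\item On the torus $\R^2/\Z^2$ we have $X=|\det(u,v)|$, and $p$ is the greatest common divisor of the coordinates of $u$.
\item The Klein bottle is the quotient of $\R^2$ by the maps $(x,y)\mapsto(x+m,(-1)^my+k)$ with $m,k\in\Z$. If $m$ is even, represent the curve by a line with displacement $u=(m,k)$, other than the lines $y\in\frac12\Z$. Its root is 2-sided and $p=\gcd(m/2,k)$. If $m$ is odd, use the line $y=k/2$, with $u=(m,0)$. The curve and its root are then 1-sided and $p=|m|$. Two such 1-sided curves have the same root exactly when their values of $k$ have the same parity. In all cases Lemma~\ref{lem:cover}, applied to the double cover $\R^2/(2\Z\times\Z)$, gives
\[
X=\tfrac12\big(|\det(u,v)|+|\det(u,\bar v)|\big),
\]
where $\bar v$ is the reflection of $v$ in the $x$-axis.
\end{itemize}

\emph{The case $\chi>0$.} On the sphere all curves are contractible. On the projective plane the 2-sided curves are contractible and the 1-sided ones are homotopic to a projective line. So $i(c)=i(d)=0$, while $i(c,d)$ is one if both curves are 1-sided and zero otherwise.
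\end{proof}

\section{Concluding remarks}
The normal form lives on the unfolding and depends on the choice of south, so it is consistent with the remark in~\cite{CDD} about systems of quads themselves. For counting intersections the cover does no harm, thanks to Lemma~\ref{lem:cover}. It is an obstacle if one wants to draw curves in minimal position, because the four lifts of a curve are normalized independently. We do not know whether low curves help with that problem.

We have chosen the simplest implementation of each step. Spurs and brackets can be removed in linear time~\cite{EW}, and Lemma~\ref{lem:low} performs only a linear number of flips. It is therefore natural to try to combine low curves with the counting methods of~\cite{FT,D}, aiming at $O(n+\ell\log\ell)$ time on every surface. We have not pursued this here.

\end{document}
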